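\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\HS}{\mathrm{HS}}

\title{A short proof of the improved individual Berezin--Li--Yau bound
via Hilbert--Schmidt norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Xie proved that the Dirichlet eigenvalues of an open set
$\Omega\subset\R^n$, $n\geq2$, of finite positive measure satisfy
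\[
 \lambda_k\geq c_n(2\pi)^2\omega_n^{-2/n}|\Omega|^{-2/n}k^{2/n},
 \qquad \frac n{n+2}<c_n<1,
\]
with explicit constants, the first being $c_2=0.5383\ldots$. We prove
this theorem, with the same constants, by a dimension count. On the span
of the first $k$ eigenfunctions, Plancherel's theorem bounds $\norm u^2$
by the sum of two terms, an integral operator applied to $u$ and
another applied to $\nabla u$. Taking Hilbert--Schmidt norms bounds $k$.
The proof needs neither a pointwise envelope for the Fourier density nor
a bathtub principle, and it is the same in every dimension.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Throughout, $n\geq2$ and $\Omega$ is an open subset of $\R^n$ whose
measure $V$ is finite and positive. Its Dirichlet eigenvalues, counted
with multiplicity, are $0<\lambda_1\leq\lambda_2\leq\cdots$. We denote
the volume of the unit ball by $\omega_n$ and the Weyl constant by
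\[
 C_n=(2\pi)^2\omega_n^{-2/n}.
\]
Consider lower bounds of the form
\begin{equation}\label{eq:form}
 \lambda_k\geq c\,C_nV^{-2/n}k^{2/n}\qquad\text{for all }k\geq1.
\end{equation}
Weyl's law forces $c\leq1$. P\'olya conjectured that $c=1$ is always
admissible and proved it for tiling domains~\cite{Polya1961}. The
inequality of Berezin~\cite{Berezin1972} and Li and Yau~\cite{LiYau1983}
for eigenvalue sums gives $c=n/(n+2)$ on every $\Omega$. Wang and Xie
\cite[Theorems~4.1 and~4.2]{WangXie}, see also \cite{WangXieToward},
obtained \eqref{eq:form} with an explicit coefficient $c=c_n$ such that
\[
 \frac n{n+2}<c_n<1.
\]
The purpose of this note is to give a simpler proof of their theorem.

The proof in \cite{WangXie} studies the Fourier density
$\sum_{j\leq k}\abs{\wh\phi_j}^2$ of the first $k$ eigenfunctions.
Two Bessel inequalities, one for the eigenfunctions and one for their
normalized gradients, bound this density pointwise. A bathtub principle
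under that envelope then produces a filling radius depending on $k$ and
$\Omega$, which is estimated separately for $n=2$ and $n\geq3$.

We count dimensions instead. If $\lambda_k=1$, the gradient is a
contraction on the span of the first $k$ eigenfunctions. For a function
$u$ in this span, we read the frequencies $\abs\xi<1$ from $u$ and the
higher ones from $\nabla u$. This bounds $\norm u^2$ in terms of two
integral operators on $\Omega$. Composition with a contraction cannot
increase a Hilbert--Schmidt norm, so $k$ is bounded by the $L^2$ norms of
two explicit kernels. That bound is the theorem.

Several ideas come from earlier work. The source of the gain, that high
frequencies should be measured through the gradient, is due to Wang and
Xie. Counting eigenvalues by a Hilbert--Schmidt norm goes back to
Birman~\cite{Birman1961} and Schwinger~\cite{Schwinger1961}. The weight
$(r^2-\abs\xi^2)_+$ with a free radius $r$ is the one used by
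Laptev~\cite{Laptev1997} to pass from Berezin's inequality to the
counting function. The closest work is the sequel~\cite{WangXieCoupling}
of Wang and Xie. It obtains the envelope by Cauchy--Schwarz from the
projection of a plane wave (Corollary~3.4 there), and its Section~4 uses
the same weight in place of the bathtub principle. The integral in
\eqref{eq:count} below, and the parameter with which we compare $c_n$ to
$n/(n+2)$, both appear in that section. The argument there still passes
through the Fourier density, its two moments and its envelope. These are
the steps that the dimension count replaces.

We do not improve the constant. Larger coefficients are known from longer
arguments based on commutator sum rules: in every dimension
by~\cite{WangXieCoupling}, and $c=2/3$ for bounded planar sets by
Speciel~\cite{Speciel2026}. No result of the papers cited so far is used
in our proof.

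Section~\ref{sec:preliminaries} lists the textbook facts that we need.
Section~\ref{sec:count} contains the dimension count.
Section~\ref{sec:main} deduces the eigenvalue bound and checks that its
constants are those of~\cite{WangXie}. Section~\ref{sec:conclusions}
comments on the scope of the argument.

\section{Preliminaries}\label{sec:preliminaries}

Functions are complex-valued, and $\norm\cdot$ is the $L^2$ norm. For a
scalar or vector function $f$ that is square integrable on $\Omega$, put
\[
 \wh f(\xi)=(2\pi)^{-n/2}\int_\Omega f(x)e^{-\ii x\cdot\xi}\dd x.
\]
Plancherel's theorem gives $\norm{\wh f}=\norm f$. The boundary condition
enters only through the identity
\begin{equation}\label{eq:gradient}
 \wh{\nabla u}(\xi)=\ii\xi\,\wh u(\xi),\qquad u\in H_0^1(\Omega),
\end{equation}
which holds on $C_c^\infty(\Omega)$ and extends by density.

The Hilbert--Schmidt norm of an operator $T$ between Hilbert spaces is
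defined by $\norm T_{\HS}^2=\sum_j\norm{Tu_j}^2$, where $\{u_j\}$ is any
orthonormal basis of its domain. We use two standard properties; see
\cite[Section~VI.6]{ReedSimon}. First, let $U\subset\R^n$ be measurable
and let $T\colon L^2(\Omega;\C^d)\to L^2(U)$ be given by
$Tf(\xi)=\int_\Omega\kappa(\xi,x)\cdot f(x)\dd x$ with a square
integrable kernel $\kappa$. Then
\begin{equation}\label{eq:kernel}
 \norm T_{\HS}^2=\int_U\int_\Omega\abs{\kappa(\xi,x)}^2\dd x\dd\xi.
\end{equation}
Second, if $S$ is a linear contraction from a Hilbert space into the
domain of $T$, then
\begin{equation}\label{eq:ideal}
 \norm{TS}_{\HS}=\norm{S^*T^*}_{\HS}\leq\norm{T^*}_{\HS}=\norm T_{\HS}.
\end{equation}

\section{The Dimension Count from Frequency Splitting}\label{sec:count}

The next estimate is the only step that involves the set $\Omega$. Write
\[
 w(\xi)=\begin{cases}1,&\abs\xi<1,\\ \abs\xi^{-2},&\abs\xi\geq1.\end{cases}
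\]

\begin{proposition}[Dimension count]\label{prop:count}
Let $E$ be a $k$-dimensional subspace of $H_0^1(\Omega)$ such that
$\norm{\nabla u}\leq\norm u$ for all $u\in E$. Then, for every $r>1$,
\begin{equation}\label{eq:count}
 (r^2-1)\,k\leq\frac V{(2\pi)^n}
 \int_{\abs\xi<r}\bigl(r^2-\abs\xi^2\bigr)w(\xi)\dd\xi.
\end{equation}
\end{proposition}

\begin{proof}
For $f\in L^2(\Omega)$ and $g\in L^2(\Omega;\C^n)$, define
\begin{align*}
 T_0f(\xi)&=\sqrt{r^2-\abs\xi^2}\;\wh f(\xi)
   &&\text{on the ball }\abs\xi<1,\\
 T_1g(\xi)&=\sqrt{r^2-\abs\xi^2}\;\frac{\xi\cdot\wh g(\xi)}{\ii\abs\xi^2}
   &&\text{on the shell }1\leq\abs\xi<r.
\end{align*}
Let $u\in E$. By \eqref{eq:gradient}, $T_0u$ and $T_1\nabla u$ are the
restrictions of $\sqrt{r^2-\abs\xi^2}\,\wh u$ to the ball and to the
shell. Hence
\[
 (r^2-1)\norm u^2
 \leq r^2\norm u^2-\norm{\nabla u}^2
 =\int_{\R^n}\bigl(r^2-\abs\xi^2\bigr)\abs{\wh u}^2\dd\xi
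 \leq\norm{T_0u}^2+\norm{T_1\nabla u}^2.
\]
Give $E$ the $L^2$ inner product and sum this inequality over any
orthonormal basis of $E$. The maps $u\mapsto u$ and $u\mapsto\nabla u$
are contractions on $E$, so \eqref{eq:ideal} yields
\[
 (r^2-1)\,k\leq\norm{T_0}_{\HS}^2+\norm{T_1}_{\HS}^2.
\]
Both kernels have squared modulus $(2\pi)^{-n}(r^2-\abs\xi^2)w(\xi)$,
which does not depend on $x\in\Omega$. Thus \eqref{eq:kernel} turns the
last inequality into \eqref{eq:count}.
\end{proof}

\begin{remark}[Relation to the envelope]
Applying \eqref{eq:ideal} to the evaluation of $T_0$ or $T_1$ at a single
frequency would return the envelope of \cite[Proposition~3.1]{WangXie}.
This explains why the two proofs reach the same constant. If $T_0$ were
used on the whole ball $\abs\xi<r$, then $w$ would be replaced by $1$,
and the best choice of $r$ would give the coefficient $n/(n+2)$.
\end{remark}

\section{The Volume-Only Eigenvalue Bound}\label{sec:main}

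It remains to choose $r$. The choice depends only on $n$.

\subsection{All dimensions at once}

Let $x_n>1$ be the radius determined by
\begin{equation}\label{eq:xn}
 \int_{\abs\xi<x_n}\bigl(1-\abs\xi^2\bigr)w(\xi)\dd\xi=0.
\end{equation}
There is exactly one such radius. Indeed, the integral over the unit ball
is positive, and outside that ball the integrand is $\abs\xi^{-2}-1$, so
the integral decreases continuously and strictly to $-\infty$. Set
\begin{equation}\label{eq:Kn}
 K_n=\frac1{\omega_n}\int_{\abs\xi<x_n}w(\xi)\dd\xi,
 \qquad c_n=K_n^{-2/n}.
\end{equation}
By \eqref{eq:xn} and \eqref{eq:Kn}, every real number $a$ satisfies
\begin{equation}\label{eq:balance}
 \int_{\abs\xi<x_n}\bigl(a-\abs\xi^2\bigr)w(\xi)\dd\xi=(a-1)\,\omega_nK_n.
\end{equation}

\begin{theorem}[Wang--Xie bound]\label{thm:main}
For every $n\geq2$, every open set $\Omega\subset\R^n$ of measure
$V\in(0,\infty)$ and every $k\geq1$,
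\begin{equation}\label{eq:main}
 \lambda_k\geq c_nC_nV^{-2/n}k^{2/n}.
\end{equation}
The coefficient satisfies $n/(n+2)<c_n<1$.
\end{theorem}

\begin{proof}
Dilating $\Omega$ does not change $\lambda_kV^{2/n}$, so we may assume
that $\lambda_k=1$. Then $\norm{\nabla u}\leq\norm u$ on the span of the
first $k$ eigenfunctions. Proposition~\ref{prop:count} with $r=x_n$ and
\eqref{eq:balance} with $a=x_n^2$ give
\[
 k\leq(2\pi)^{-n}\omega_nK_nV,
\]
which is \eqref{eq:main}.

Since $x_n>1$, we have $K_n>1$ and therefore $c_n<1$. For the other
comparison, take $a=(n+2)/n$ in \eqref{eq:balance}. As $0<w\leq1$
everywhere and $w<1$ for $1<\abs\xi^2<a$,
\[
 \frac2n\,\omega_nK_n
 <\int_{\abs\xi^2<a}\bigl(a-\abs\xi^2\bigr)\dd\xi
 =\frac2{n+2}\,\omega_na^{1+n/2}
 =\frac2n\,\omega_na^{n/2}.
\]
Hence $c_n>1/a=n/(n+2)$.
\end{proof}

\subsection{Identification and numerical values of the constants}

We check that \eqref{eq:Kn} defines the constants of \cite{WangXie}. In
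polar coordinates, \eqref{eq:xn} and \eqref{eq:Kn} read
\[
 K_n=1+n\int_1^{x_n}s^{n-3}\dd s=x_n^n-\frac2{n+2}.
\]
For $n\geq3$, evaluating the integral gives
\[
 K_n=\frac{nx_n^{n-2}-2}{n-2},
 \qquad (n-2)x_n^n-nx_n^{n-2}+\frac8{n+2}=0.
\]
For $n=2$ and $y_2=x_2^2$, it gives
\[
 K_2=1+\log y_2,\qquad y_2-\log y_2=\frac32.
\]
These are the equations that define the constants in
\cite[Theorems~4.1 and~4.2]{WangXie}, so Theorem~\ref{thm:main} contains
both statements in full. In the plane it reads
$\lambda_k\geq c_2\,4\pi k/V$ with $c_2=0.5383068077\ldots$.
Table~\ref{tab:constants} shows the first three dimensions.

\begin{table}[ht]
\centering
\caption{The radius $x_n$ and the resulting constants, rounded to six
decimals.}\label{tab:constants}
\smallskip
\begin{tabular}{@{}ccccc@{}}
\toprule
$n$ & $x_n$ & $K_n$ & $c_n$ & $n/(n+2)$\\
\midrule
2 & 1.535473 & 1.857677 & 0.538307 & 0.500000\\
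3 & 1.345766 & 2.037298 & 0.622248 & 0.600000\\
4 & 1.255926 & 2.154701 & 0.681250 & 0.666667\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusions and Further Directions}\label{sec:conclusions}

The Wang--Xie bound follows from one Plancherel inequality and the
Hilbert--Schmidt norms of two explicit operators. The eigenvalue problem
serves only to supply a $k$-dimensional space on which the gradient is a
contraction, and the set $\Omega$ serves only as the common support of
$u$ and $\nabla u$.

The same economy limits the argument. It records nothing about the
position of $\nabla E$ relative to $E$, which is the information that the
sum rules in \cite{WangXieCoupling,Speciel2026} provide. It would be
interesting to know whether the larger coefficients of those papers also
follow from a dimension count of comparable length.

\end{document}
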